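# Runaway modes in axion electrodynamics of linear media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In vacuum, an axion field with a constant gradient produces exponentially growing electromagnetic waves exactly when the gradient is timelike. We solve the same problem for every local, linear, skewon-free medium with positive permittivity. Apart from one explicit family of degenerate media, all frequencies are real if and only if some observer sees a static axion field and a nonnegative electromagnetic energy. For a medium of positive energy, runaway modes appear exactly when the gradient lies inside the convex hull of the future or the past Fresnel cone. A gradient can therefore be spacelike for both light cones and still be unstable. We compute such a window for a biaxial crystal. The growth rate vanishes linearly at nondegenerate threshold points, and like a square root on the flat faces of the convex hull.

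## 1 Introduction

Electrodynamics with a constant axion gradient $p=d\psi$ is the Carroll–Field–Jackiw model [1]. Itin [2] embedded it in the premetric formalism [3] and derived the covariant dispersion relation

$$(q^2)^2+p^2q^2-(p\cdot q)^2=0 . \tag{1}$$

He then examined the three types of gradient. Runaway modes occur for timelike $p$ and are absent for spacelike and null $p$. The same division governs the quantum theory [4,5], and related wave problems have been studied in isotropic chiral matter [6,7].

These results rest on a single light cone. A general Lagrangian constitutive tensor has 21 components. It describes anisotropic and magnetoelectric crystals, and also the CPT-even part of the minimal photon sector of the Standard-Model Extension [8,9]. Its Fresnel cone is a quartic whose outer sheet need not be convex [10], so it is not clear what should replace the word "spacelike".

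Kostelecký and Mewes [11] obtained the dispersion relation for an arbitrary constitutive tensor together with an axion gradient. To our knowledge, it has not been determined when its roots are real. The usual energy argument [1,8] gives a sufficient condition only, since a linear system with indefinite energy may well be stable.

We prove that the energy condition is also necessary, and we list all exceptions (Theorem 1). We then express the criterion through the Fresnel cone (Theorem 2) and find how the instability sets in (Theorem 3). The geometric formulation uses the subluminal observers studied, without an axion gradient, in [12,13].

## 2 The axion modified medium

Let $\chi^{ijkl}=\chi^{klij}$ be a constant real constitutive tensor. With $E_a=F_{a0}$ and $B^a=\frac12\epsilon^{abc}F_{bc}$, the Lagrangian is

$$L=-\tfrac18\left(\chi^{ijkl}+\psi\,\epsilon^{ijkl}\right)F_{ij}F_{kl}=\tfrac12\Lambda(F,F)+\psi\,\mathbf E\cdot\mathbf B,$$

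$$\Lambda(F,F)=\mathbf E\cdot\varepsilon\mathbf E+2\,\mathbf E\cdot\gamma\mathbf B-\mathbf B\cdot\nu\mathbf B. \tag{2}$$

The permittivity $\varepsilon$ and the inverse permeability $\nu$ are symmetric, and the magnetoelectric matrix $\gamma$ is arbitrary. Our only standing assumption on the medium is that **$\varepsilon$ is positive definite**. Put $\mathbf D=\varepsilon\mathbf E+\gamma\mathbf B$ and $\mathbf H=\nu\mathbf B-\gamma^T\mathbf E$, so that $\Lambda(F',F)=\mathbf E'\cdot\mathbf D-\mathbf B'\cdot\mathbf H$.

We write $(a_0,\mathbf a)$ for the covector $a_0\,dt-\mathbf a\cdot d\mathbf x$. The axion gradient $p=(\mu,\mathbf m)$ is constant. The field equations are

$$\dot{\mathbf B}+\nabla\times\mathbf E=0,\qquad \dot{\mathbf D}-\nabla\times\mathbf H=\mathbf m\times\mathbf E-\mu\mathbf B, \tag{3}$$

with the constraints $\nabla\cdot\mathbf B=0$ and $\nabla\cdot\mathbf D=\mathbf m\cdot\mathbf B$. They imply

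$$\partial_t\,\tfrac12(\mathbf E\cdot\varepsilon\mathbf E+\mathbf B\cdot\nu\mathbf B)+\nabla\cdot(\mathbf E\times\mathbf H)=-\mu\,\mathbf E\cdot\mathbf B . \tag{4}$$

By the *frame* $\mathbf v$ we mean the coordinates $(t,\mathbf x-\mathbf vt)$. The equations keep their form in these coordinates. The quantities $\varepsilon$, $\mathbf B$ and $\mathbf m$ are unchanged, while $\mathbf E\to\mathbf E+\mathbf v\times\mathbf B$ and $\mu\to\mu-\mathbf m\cdot\mathbf v$. The matrix $\gamma$ changes, and $\nu$ becomes $\nu_{\mathbf v}$, where

$$\mathbf B\cdot\nu_{\mathbf v}\mathbf B=\mathbf B\cdot\nu\mathbf B+2(\mathbf v\times\mathbf B)\cdot\gamma\mathbf B-(\mathbf v\times\mathbf B)\cdot\varepsilon(\mathbf v\times\mathbf B). \tag{5}$$

This is $-\Lambda(F,F)$ for the field with $\mathbf E=-\mathbf v\times\mathbf B$. It is concave in $\mathbf v$, and there are constants $C,c>0$ such that

$$\mathbf B\cdot\nu_{\mathbf v}\mathbf B\le C(1+|\mathbf v|)-c|\mathbf v|^2\qquad\text{for unit }\mathbf B\perp\mathbf v. \tag{6}$$

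Define

$$\mathcal V=\{\mathbf v:\nu_{\mathbf v}\ge0\},\qquad \Pi=\{\mathbf v:\mathbf m\cdot\mathbf v=\mu\}.$$

The set $\mathcal V$ is compact and convex, and may be empty. Observers in $\mathcal V$ measure a nonnegative energy. Observers in $\Pi$ see a static axion field, and by (4) their energy is conserved.

## 3 Wave solution and dispersion relation

Consider waves $e^{i(\mathbf k\cdot\mathbf x-\omega t)}$ with real $\mathbf k$, and put $q=(\omega,\mathbf k)$. The two-form $q\wedge a$ has $\mathbf E=\omega\mathbf a-a_0\mathbf k$ and $\mathbf B=\mathbf k\times\mathbf a$. Introduce the symmetric form

$$S_q(a,a')=\Lambda(q\wedge a,\,q\wedge a'),$$

which has $q$ in its kernel. Let $\Sigma$ be its $3\times3$ restriction to covectors with $a_0=0$.

For $\omega\ne0$ we may take $a_0=0$, and the constraints follow from (3). The remaining equation is

$$\Sigma\,\mathbf a-i\,\mathbf w\times\mathbf a=0,\qquad \mathbf w=\omega\mathbf m-\mu\mathbf k. \tag{7}$$

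Its determinant is $\det\Sigma-\mathbf w\cdot\Sigma\mathbf w$.

Since $\Sigma\mathbf k=O(\omega)$ and $\mathbf k\cdot\Sigma\mathbf k=\omega^2\,\mathbf k\cdot\varepsilon\mathbf k$, we have $\det\Sigma=\omega^2G(q)$. Here $G=\omega^4\det\varepsilon+\dots$ is the Fresnel quartic. Also $(0,\mathbf w)=\omega p-\mu q$, so $\mathbf w\cdot\Sigma\mathbf w=\omega^2S_q(p,p)$. The dispersion relation is therefore

$$P(q):=G(q)-Q(q)=0, \tag{8}$$

$$Q(q)=S_q(p,p)=-\chi^{ijkl}p_iq_jp_kq_l=\mathbf w\cdot\varepsilon\mathbf w+2\,\mathbf w\cdot\gamma(\mathbf k\times\mathbf m)-(\mathbf k\times\mathbf m)\cdot\nu(\mathbf k\times\mathbf m). \tag{9}$$

This is the relation of [11] in the form we need. In vacuum it reduces to (1).

We call the model **stable** if all roots $\omega$ of (8) are real for every real $\mathbf k$. Otherwise a pair of conjugate roots gives a runaway mode. A change of frame replaces $\omega$ by $\omega-\mathbf k\cdot\mathbf v$, so it does not affect stability or growth rates.

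Three properties will be used.

**1.** For $s>0$, $P(s\omega,s\mathbf k)=s^4(G-s^{-2}Q)(\omega,\mathbf k)$. In a stable model, $G-\lambda Q$ therefore has only real roots for every $\lambda>0$.

**2.** For $\mathbf k\ne0$, regard $S_q$ as a form on the three-dimensional space of covectors modulo $q$. Take the basis consisting of $dt$ and two spatial orthonormal covectors perpendicular to $\mathbf k$. Since $(0,\mathbf k)\equiv-\omega\,dt$ modulo $q$,

$$\det S_q=|\mathbf k|^2G(q),\qquad S_q(dt,dt)=\mathbf k\cdot\varepsilon\mathbf k>0. \tag{10}$$

If $q$ and $a$ both lie in the hyperplane $U_{\mathbf v}=\{a:a_0=\mathbf v\cdot\mathbf a\}$, then $q\wedge a$ has $\mathbf E=-\mathbf v\times\mathbf B$. Hence

$$S_q(a,a)=-\mathbf B\cdot\nu_{\mathbf v}\mathbf B,\qquad \mathbf B=\mathbf k\times\mathbf a. \tag{11}$$

**3.** The scalar product of (7) with $\bar{\mathbf a}$ is a quadratic equation for $\omega$ with real coefficients. If $\omega$ is not real, the other root is $\bar\omega$, and the product of the roots gives

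$$|\omega|^2\,\bar{\mathbf a}\cdot\varepsilon\mathbf a=i\mu\,\bar{\mathbf a}\cdot\mathbf B-\bar{\mathbf B}\cdot\nu\mathbf B . \tag{12}$$

## 4 Stability criterion

**Theorem 1.** *Let $\varepsilon>0$ and $p\ne0$. The model is stable if and only if one of the following two mutually exclusive conditions holds.*

*(A) There is a velocity $\mathbf v$ with $\mathbf m\cdot\mathbf v=\mu$ and $\nu_{\mathbf v}\ge0$.*

*(B) In some frame, $\mu=0$ and*

$$\Lambda(F,F)=\big(\mathbf E+(\mathbf m\cdot\mathbf B)\boldsymbol\beta\big)\cdot\varepsilon\big(\mathbf E+(\mathbf m\cdot\mathbf B)\boldsymbol\beta\big)+2\alpha\,\mathbf E\cdot\mathbf B-\kappa(\mathbf m\cdot\mathbf B)^2 \tag{13}$$

*with real constants $\alpha,\boldsymbol\beta,\kappa$ satisfying $0\le\kappa<\boldsymbol\beta\cdot\varepsilon\boldsymbol\beta$.*

*In case (B), the set $\mathcal V$ is empty and $G$ contains the square of a linear factor.*

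For necessity, we first find an observer for each direction of propagation separately. We then show that a single observer serves all directions. Throughout, $\varepsilon_m=\mathbf m\cdot\varepsilon\mathbf m$.

### 4.1 Sufficiency

Under (A), pass to the frame $\mathbf v$. There $\mu=0$ and $\nu\ge0$, so (12) excludes non-real frequencies. This argument also applies when $p=0$.

For the medium (13), put $\mathbf j=\mathbf m\times\mathbf k$ and $T=\omega I+\boldsymbol\beta\,\mathbf j^T$. Then $\Sigma=T^T\varepsilon T-\kappa\,\mathbf j\,\mathbf j^T$. We have $\det T=\omega^2(\omega+\boldsymbol\beta\cdot\mathbf j)$ and $\mathbf j^TT=(\omega+\boldsymbol\beta\cdot\mathbf j)\,\mathbf j^T$. It follows that

$$G=\omega^2\det\varepsilon\,\big[(\omega+\boldsymbol\beta\cdot\mathbf j)^2-\kappa\,\mathbf j\cdot\varepsilon^{-1}\mathbf j\big],\qquad Q=\varepsilon_m\omega^2. \tag{14}$$

So (13) with $\mu=0$ is stable exactly when $\kappa\ge0$.

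In this medium, $\mathbf B\cdot\nu_{\mathbf v}\mathbf B=-(\mathbf v\times\mathbf B)\cdot\varepsilon(\mathbf v\times\mathbf B)$ for all $\mathbf B\perp\mathbf m$. Only $\mathbf v=0$ can therefore belong to $\mathcal V$. Since $\nu=(\kappa-\boldsymbol\beta\cdot\varepsilon\boldsymbol\beta)\,\mathbf m\mathbf m^T$, the set $\mathcal V$ is empty exactly when $\kappa<\boldsymbol\beta\cdot\varepsilon\boldsymbol\beta$.

### 4.2 One direction of propagation

Assume from now on that the model is stable and $p\neq0$. Then $\mathbf m\ne0$. Otherwise $Q=\mu^2\,\mathbf k\cdot\varepsilon\mathbf k$ would be a positive constant in $\omega$, and $G-\lambda Q$ would have non-real roots for large $\lambda$. Thus $\Pi$ is a plane, and $Q$ is quadratic in $\omega$ with leading coefficient $\varepsilon_m>0$.

The first lemma is an interlacing statement of the classical Hermite–Kakeya type.

**Lemma 1.** *Let $G$ and $Q$ be real polynomials of degrees 4 and 2 with positive leading coefficients. Suppose that $G-\lambda Q$ has only real roots for every $\lambda>0$. Then $G$ has real roots $\omega_1\le\dots\le\omega_4$, $Q$ has real roots $r_1\le r_2$, and*

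$$r_1\le\omega_3,\qquad \omega_2\le r_2\le\omega_4 .$$

*Proof.* The limits $\lambda\to0$ and $\lambda\to\infty$ show, by Hurwitz's theorem, that the roots of $G$ and $Q$ are real. In the upper half-plane define

$$\theta(z)=\sum_j\arg(z-\omega_j)-\sum_j\arg(z-r_j),$$

with all arguments in $(0,\pi)$. This is a continuous argument of $G/Q$. By hypothesis it never lies in $2\pi\mathbb Z$, and it tends to $\pi$ as $z\to i\infty$. Hence $0<\theta<2\pi$.

Letting $z$ approach a real number $x$ that is not a root gives

$$0\le\#\{j:\omega_j>x\}-\#\{j:r_j>x\}\le2.$$

This would fail for $x$ in any of the intervals $(\omega_3,r_1)$, $(r_2,\omega_2)$ and $(\omega_4,r_2)$. All three are therefore empty. ∎

**Lemma 2.** *In a stable model with $\mathbf m\ne0$, every $\mathbf k\ne0$ has at least one of the following properties.*

*(a) For some $\mathbf v\in\Pi$, the form $\nu_{\mathbf v}$ is nonnegative on the plane $\mathbf k^\perp$.*

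*(b) For some real $\omega$, $S_q(p,a)=0$ for all $a$.*

*Proof.* By Property 1 and Lemma 1, the intervals $[r_1,r_2]$ and $[\omega_2,\omega_3]$ have a common point $\omega$. At this point $G\ge0$ and $Q\le0$. By (9) and (10),

$$\det S_q\ge0,\qquad S_q(p,p)\le0,\qquad S_q(dt,dt)>0.$$

If $S_q$ has at least two positive eigenvalues, the third is nonnegative. Then $S_q\ge0$, so $p$ lies in its kernel and (b) holds.

Otherwise $S_q$ has exactly one positive eigenvalue. Write $S_q(a,a)=\ell(a)^2-N(a,a)$, where $\ell$ is linear, $N\ge0$, and both vanish on $q$. Note that $\ell(p)^2\le N(p,p)$. If $N(p,p)=0$, put $U=\ker\ell$. If $N(p,p)>0$, put

$$U=\{a:\ \ell(a)\,N(p,p)=\ell(p)\,N(p,a)\}.$$

In both cases $U$ contains $p$ and $q$, and $S_q\le0$ on $U$. In the second case this is the Cauchy–Schwarz inequality for $N$.

The subspace $U$ is defined by one linear equation and cannot contain $dt$. Hence $U=U_{\mathbf v}$ for some $\mathbf v$. Now $p\in U$ says that $\mathbf v\in\Pi$, and (11) gives (a). ∎

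### 4.3 All directions at once

**Lemma 3.** *Let $\mathbf m\ne0$. If $\Pi\cap\mathcal V$ is empty, property (a) fails on a nonempty open set of vectors $\mathbf k$.*

*Proof.* By (6), the least eigenvalue of $\nu_{\mathbf v}$ tends to $-\infty$ as $|\mathbf v|\to\infty$. It therefore attains a maximum $-\delta<0$ on $\Pi$, at some point $\mathbf v_*$.

For a real symmetric $3\times3$ matrix $\rho$, put $f_\rho(\mathbf v)=\operatorname{tr}(\rho\,\nu_{\mathbf v})$. The least eigenvalue is the minimum of $f_\rho(\mathbf v)$ over the compact convex set of matrices $\rho\ge0$ with trace one. On this set, $f_\rho(\mathbf v)$ is continuous, linear in $\rho$ and concave in $\mathbf v$. The minimax theorem [14] allows us to exchange the minimum and the supremum. It yields such a $\rho$ with $f_\rho\le-\delta$ on all of $\Pi$. Since $f_\rho(\mathbf v_*)\ge-\delta$, we obtain

$$\operatorname{tr}\rho=1,\qquad f_\rho(\mathbf v_*)=-\delta,\qquad \nabla_\Pi f_\rho(\mathbf v_*)=0. \tag{15}$$

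We now lower the rank of $\rho$, as in [15,16]. The conditions (15) are four linear equations in a six-dimensional space. Their homogeneous version has a solution $X\ne0$, which is traceless and hence indefinite. If $\rho$ is invertible, move along $\rho+sX$ until the matrix first becomes singular. We may thus assume that $\rho\ge0$ satisfies (15) and that $\rho\mathbf k_*=0$ for some $\mathbf k_*\ne0$.

Concavity and (15) again give $f_\rho\le-\delta$ on $\Pi$. Writing $\rho=\mathbf B_1\mathbf B_1^T+\mathbf B_2\mathbf B_2^T$ with $\mathbf B_1,\mathbf B_2\perp\mathbf k_*$, we get

$$\mathbf B_1\cdot\nu_{\mathbf v}\mathbf B_1+\mathbf B_2\cdot\nu_{\mathbf v}\mathbf B_2\le-\delta\qquad\text{for all }\mathbf v\in\Pi.$$

So (a) fails at $\mathbf k_*$.

Finally, apply (6) to a unit vector perpendicular to both $\mathbf k$ and $\mathbf v$. This shows that the velocities occurring in (a) are bounded uniformly in $\mathbf k$. The set of nonzero $\mathbf k$ satisfying (a) is therefore closed in $\mathbb R^3\setminus\{0\}$. ∎

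### 4.4 End of the proof

Suppose that the model is stable and (A) fails. By Lemmas 2 and 3, property (b) holds on a nonempty open set of $\mathbf k$. Shrink this set so that $\mathbf k\cdot\varepsilon\mathbf m\ne0$ on it. Taking $a=dt$ in (b) gives

$$\mathbf k\cdot\big[\varepsilon(\omega\mathbf m-\mu\mathbf k)+\gamma(\mathbf k\times\mathbf m)\big]=0 .$$

Thus $\omega$ is a rational function of $\mathbf k$, homogeneous of degree one. It also solves $Q/\varepsilon_m=0$, a monic equation whose coefficients are polynomials in $\mathbf k$. By unique factorization, $\omega$ is a polynomial, so $\omega=\mathbf v\cdot\mathbf k$ for a fixed $\mathbf v$.

Property (b) is now a polynomial identity and holds for all $\mathbf k$. At $\mathbf k=\mathbf m$ we have $Q=\varepsilon_m(\omega-\mu)^2$, which gives $\mathbf v\in\Pi$.

Pass to the frame $\mathbf v$, where $\omega=\mu=0$. The field $q\wedge p$ has $\mathbf E=0$ and $\mathbf B=\mathbf k\times\mathbf m$, and (b) becomes

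$$\mathbf k\cdot\gamma\mathbf B=0,\qquad \mathbf k\times\nu\mathbf B=0\qquad\text{for all }\mathbf k.$$

Replacing $\mathbf k$ by $\mathbf k+\mathbf m$ leaves $\mathbf B$ unchanged. Hence also $\mathbf m\cdot\gamma\mathbf B=0$ and $\mathbf m\times\nu\mathbf B=0$. It follows that $\nu\mathbf B=0$ and $\gamma\mathbf B\parallel\mathbf B$ for every $\mathbf B\perp\mathbf m$.

Consequently $\nu$ is a multiple of $\mathbf m\mathbf m^T$, and $\gamma=\alpha I+\varepsilon\boldsymbol\beta\,\mathbf m^T$ for some $\alpha$ and $\boldsymbol\beta$. This is the form (13). By Section 4.1, stability gives $\kappa\ge0$, and the failure of (A) gives $\kappa<\boldsymbol\beta\cdot\varepsilon\boldsymbol\beta$. Theorem 1 is proved. ∎

We note three consequences.

**1.** In vacuum, $\mathcal V$ is the unit ball and (A) reads $|\mu|\le|\mathbf m|$. This is the classification of [1,2].

**2.** No hyperbolicity and no sign of $\nu$ were assumed. If $\mathcal V$ is empty and $G$ has no linear factor, every nonzero axion gradient is unstable, however small.

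**3.** If $\mathcal V$ is not empty, put $h(\mathbf m)=\max_{\mathbf v\in\mathcal V}\mathbf m\cdot\mathbf v$. The model is then stable exactly when

$$-h(-\mathbf m)\le\mu\le h(\mathbf m). \tag{16}$$

## 5 Special media

### 5.1 Media of positive energy

Let $\nu>0$ from now on. By Section 4.1, the roots of $G$ are real. By (10) and (11), none of them is zero when $\mathbf k\ne0$. Continuity and the symmetry $q\to-q$ give

$$\omega_1\le\omega_2<0<\omega_3\le\omega_4,\qquad \omega_2(\mathbf k)=-\omega_3(-\mathbf k).$$

Let $K$ be the closed convex hull of the future Fresnel cone $\{q:G(q)=0,\ \omega\ge0\}$.

**Theorem 2.** *In a medium of positive energy, runaway modes exist if and only if $p$ or $-p$ is an interior point of $K$.*

*Proof.* We first show that

$$\mathcal V=\{\mathbf v:\mathbf v\cdot\mathbf k\le\omega_3(\mathbf k)\text{ for all }\mathbf k\}. \tag{17}$$

Consider the two convex sets

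$$\mathcal V_+=\{\mathbf v:\nu_{\mathbf v}>0\},\qquad \mathcal W=\{\mathbf v:\omega_2(\mathbf k)<\mathbf v\cdot\mathbf k<\omega_3(\mathbf k)\text{ for all }\mathbf k\ne0\}.$$

Both contain the origin. For $\mathbf v\in\mathcal V_+$ and $q=(\mathbf v\cdot\mathbf k,\mathbf k)$, equations (10) and (11) show that $S_q$ has signature $(+,-,-)$, so $G(q)\ne0$. Following the segment from $0$ to $\mathbf v$ gives $\mathcal V_+\subset\mathcal W$.

At a boundary point of $\mathcal V_+$, pass to the corresponding frame. There $\nu\mathbf B=0$ for some $\mathbf B\ne0$. Choose $\mathbf k\ne0$ perpendicular to $\mathbf B$ and $\gamma\mathbf B$, and write $\mathbf B=\mathbf k\times\mathbf a$. Then $(0,\mathbf a)$ lies in the kernel of $S_q$ for $q=(0,\mathbf k)$, so $G(q)=0$.

Thus $\mathcal W$ contains no boundary point of $\mathcal V_+$, and the two sets coincide. Taking closures gives (17).

The cone $K$ is the intersection of the half-spaces $u^0\omega-\mathbf u\cdot\mathbf k\ge0$ that contain the future Fresnel cone. Testing with $\mathbf k$ and $-\mathbf k$ shows that $u^0>0$ for every such half-space. By (17), these are exactly the half-spaces $\omega\ge\mathbf v\cdot\mathbf k$ with $\mathbf v\in\mathcal V$. Hence $K=\{\omega\ge h(\mathbf k)\}$, and the theorem follows from (16). ∎

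### 5.2 Axion field near the threshold

Fix $\mathbf m\ne0$ and put $\mu=h(\mathbf m)+\tau$ with small $\tau>0$. Let $\sigma(\tau)$ be the supremum of $\operatorname{Im}\omega$ over all real $\mathbf k$. Let $\mathbf v_*$ maximize $\mathbf m\cdot\mathbf v$ on $\mathcal V$, and define

$$Z=\ker\nu_{\mathbf v_*},\qquad \mathbf g(\mathbf B)=-\nabla_{\mathbf v}(\mathbf B\cdot\nu_{\mathbf v}\mathbf B)\big|_{\mathbf v_*}.$$

The space $Z$ consists of the magnetic fields that cost the observer $\mathbf v_*$ no energy.

**Theorem 3.** *As $\tau\to0^+$, one always has $\sigma=O(\sqrt\tau)$. Moreover, with positive constants $c,C$ depending on the medium and on $\mathbf m$:*

*(i) If $\dim Z=1$, then $c\tau\le\sigma\le C\tau$.*

*(ii) If $\mathbf m=\mathbf g(\mathbf B_1)+\mathbf g(\mathbf B_2)$ with $\mathbf B_1,\mathbf B_2\in Z$ and the two summands are not parallel, then $c\sqrt\tau\le\sigma\le C\sqrt\tau$. This holds at every interior point of a flat three-dimensional face of $K$.*

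The proof is in Appendix A. For comparison, the vacuum relation with $\mathbf k\parallel\mathbf m$ reads

$$(\omega\mp m/2)^2=(k\mp\mu/2)^2-(\mu^2-m^2)/4,$$

which gives a square-root onset. The linear onset in (i) is thus an effect of birefringence.

### 5.3 A biaxial crystal

Take $\varepsilon=\operatorname{diag}(n_1^2,n_2^2,n_3^2)$ with $0<n_1<n_2<n_3$, together with $\nu=I$ and $\gamma=0$. Let $\mathbf m$ lie in the $(1,3)$-plane. By reflection symmetry and convexity, we may take $v_2=0$ when computing $h(\mathbf m)$. In this plane, (5) shows that $\mathcal V$ is given by

$$n_2^2(v_1^2+v_3^2)\le1,\qquad n_3^2v_1^2+n_1^2v_3^2\le1 .$$

The circle and the ellipse meet at

$$\mathbf v_*=\frac{\big(\sqrt{n_2^2-n_1^2},\ 0,\ \sqrt{n_3^2-n_2^2}\big)}{n_2\sqrt{n_3^2-n_1^2}} .$$

Their outward normals there are $\mathbf v_*$ and $\tilde{\mathbf v}=(n_3^2v_{*1},0,n_1^2v_{*3})$. The unit vector along the optic axis is

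$$(n_3v_{*1},0,n_1v_{*3})=\frac{n_1n_3\mathbf v_*+\tilde{\mathbf v}}{n_1+n_3}.$$

This is a positive combination of the two normals. For $\mathbf m$ along the optic axis, the maximum $h(\mathbf m)$ is therefore attained at $\mathbf v_*$. On the other hand, $\omega_3(\mathbf m)=\omega_4(\mathbf m)=|\mathbf m|/n_2$. Hence, in the window

$$\frac{n_2^2+n_1n_3}{n_2^2(n_1+n_3)}<\frac{|\mu|}{|\mathbf m|}<\frac1{n_2}, \tag{18}$$

the gradient lies outside both sheets of the Fresnel cone, yet runaway modes exist. The window is never empty, since its width is

$$\frac{(n_2-n_1)(n_3-n_2)}{n_2^2(n_1+n_3)}.$$

Its lower edge falls under Theorem 3(ii). For $\mathbf m$ along the third principal axis, the threshold is $|\mu|=|\mathbf m|/n_2$, and Theorem 3(i) applies.

As a direct check, take $(n_1,n_2,n_3)=(1,2,4)$, $\mathbf m=(2,0,1)$ and $\mu=1$. Here (18) reads $2/\sqrt5<1<\sqrt5/2$. For $\mathbf k=(1,0,2)/5$ and $\omega=y/10$, equations (8) and (9) give

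$$625\,P=(y^2-5)(4y^2-65)-25(5y^2-34y+56)=4y^4-210y^2+850y-1075 .$$

The derivative $16y^3-420y+850$ has negative discriminant, because $4\cdot420^3<27\cdot16\cdot850^2$. By Rolle's theorem, $P$ has non-real roots, as predicted.

## 6 Conclusions

The division of axion gradients into timelike, null and spacelike ones extends to all skewon-free media with positive permittivity. Outside the family (13), the absence of runaway modes is equivalent to the existence of an observer with a conserved nonnegative energy. For media of positive energy, the role of the light cone is taken by the convex hull of the Fresnel cone. Birefringence then has two effects with no vacuum counterpart: unstable spacelike gradients, and a linear onset of the instability.

These results concern constant gradients and media without dispersion or loss. They address exponential growth only, and do not exclude polynomial growth in marginal cases.

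## Appendix A. Proof of Theorem 3

Work in the frame $\mathbf v_*$. There $\nu\ge0$, $\mu=\tau$ and $\mathbf g(\mathbf B)=2\,\gamma\mathbf B\times\mathbf B$. Fix $\mathbf v_0$ with $\nu_{\mathbf v_0}>0$.

For nonzero $\mathbf B\in Z$, equation (5) gives $\mathbf v_0\cdot\mathbf g(\mathbf B)<0$, so $\mathbf g(\mathbf B)\ne0$. Since $\gamma$ has a real eigenvector, $\dim Z\le2$. We also use the identities

$$\mathbf g(\mathbf B)\cdot\gamma\mathbf B=0,\qquad \mathbf k\times\mathbf g(\mathbf B)=-2(\mathbf k\cdot\gamma\mathbf B)\,\mathbf B\quad\text{for }\mathbf k\perp\mathbf B. \tag{19}$$

The concave constraint $\nu_{\mathbf v}\ge0$ is strictly feasible, so the Lagrange multiplier theorem [17, Sec. 5.9] applies. It shows that the outward normals of $\mathcal V$ at $\mathbf v_*$ are exactly the sums $\sum_j\mathbf g(\mathbf B_j)$ with $\mathbf B_j\in Z$.

Such a sum depends linearly on $\rho=\sum_j\mathbf B_j\mathbf B_j^T$. The normals form the face of $K$ supported by $\mathbf v_*$. If this face is three-dimensional, then $\dim Z=2$ and the linear map is bijective. Interior points of the face then correspond to $\rho$ of rank two, which gives the hypothesis of (ii).

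**General bound.** By concavity, $\nu_{\tau\mathbf v_0}\ge\tau\nu_{\mathbf v_0}$ for $\tau\le1$. In the frame $\tau\mathbf v_0$ the axion rate is $O(\tau)$. The right side of (12) is therefore at most

$$C\tau|\mathbf a||\mathbf B|-c\tau|\mathbf B|^2\le C'\tau|\mathbf a|^2 .$$

Hence $\sigma=O(\sqrt\tau)$.

**Case (i), upper bound.** Let $\mathbf B_\perp$ be the component of $\mathbf B=\mathbf k\times\mathbf a$ perpendicular to the real line $Z$. Then $|\bar{\mathbf B}\times\mathbf B|\le3|\mathbf B||\mathbf B_\perp|$, and so

$$|\bar{\mathbf a}\cdot\mathbf B|=\frac{|\bar{\mathbf B}\times\mathbf B|}{|\mathbf k|}\le3|\mathbf a||\mathbf B_\perp| .$$

The right side of (12) is at most $3\tau|\mathbf a||\mathbf B_\perp|-c|\mathbf B_\perp|^2\le C\tau^2|\mathbf a|^2$. Thus $\sigma=O(\tau)$.

**Case (i), lower bound.** Write $\mathbf m=\mathbf g(\mathbf B_0)$ with $\mathbf B_0\in Z$. Choose a unit vector $\mathbf e\perp\mathbf B_0$ with $b=\mathbf e\cdot\gamma\mathbf B_0\ne0$. For $\mathbf k=s\mathbf e$, equations (9) and (19) give $Q=\mathbf w\cdot\varepsilon\mathbf w+4b^2s^2\tau$. Put $\omega=\tau z$ and $s=\xi\sqrt\tau$. As $\tau\to0$,

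$$\tau^{-2}P\longrightarrow \xi^4G(0,\mathbf e)-4b^2\xi^2-\varepsilon_mz^2,$$

locally uniformly in $z$. For a small fixed $\xi>0$, the limit has non-real zeros. Hurwitz's theorem gives $\sigma\ge c\tau$.

**Case (ii).** The vectors $\mathbf B_1,\mathbf B_2$ form a basis of $Z$. Let $\mathbf e$ be a unit normal to $Z$, and put $b_j=\mathbf e\cdot\gamma\mathbf B_j$. These numbers do not both vanish, since (19) would then make both summands parallel to $\mathbf e$.

An orthogonal recombination of $\mathbf B_1,\mathbf B_2$ preserves $\mathbf m$, so we may assume $b_1=0$ and $b_2=b\ne0$. Then $\mathbf g(\mathbf B_1)=\eta\,\mathbf e$, and we choose the sign of $\mathbf e$ so that $\eta>0$. From (19), $\mathbf e\times\mathbf m=-2b\mathbf B_2$ and $\mathbf m\cdot\gamma\mathbf B_2=\eta b$. Hence

$$Q(\omega,\mathbf e)=Q_0(\omega)+4b^2\tau+O(\tau|\omega|+\tau^2),$$

$$Q_0(\omega)=\varepsilon_m\,\omega(\omega-r),\qquad r=4\eta b^2/\varepsilon_m>0 .$$

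Next evaluate $S_q$ at $q=(\omega,\mathbf e)$ in the basis $dt,\ a_1,\ a_2$, where $a_j=(0,\mathbf B_j\times\mathbf e)$. Its entries satisfy

$$S_q(dt,a_j)=-b_j+O(\omega),\qquad S_q(a_i,a_j)=O(\omega),\qquad S_q(a_1,a_1)=\eta\omega+O(\omega^2).$$

The determinant is $-\eta b^2\omega+O(\omega^2)$. So $G(\cdot,\mathbf e)$ has a simple zero at $0$ with negative slope.

By (17), $\omega_2\le0\le\omega_3$ in this frame. The negative slope identifies the zero as $\omega_3$, so $\omega_1\le\omega_2<0<\omega_4$. The model is stable at $\tau=0$, and Lemma 1 gives $r\le\omega_4$.

The function $R=G/Q_0$ is therefore regular at $0$, with $R(0)>0$ and

$$\frac{R'(0)}{R(0)}=\frac1{|\omega_1|}+\frac1{|\omega_2|}+\frac1r-\frac1{\omega_4}>0 .$$

For $\lambda=R(0)$ we obtain

$$G-\lambda Q=-\varepsilon_m\,r\,R'(0)\,\omega^2-4\lambda b^2\tau+O(|\omega|^3+\tau|\omega|+\tau^2).$$

After the substitution $\omega=\sqrt\tau\,z$, Hurwitz's theorem gives a root with $\operatorname{Im}\omega\ge c\sqrt\tau$. By Property 1 of Section 3, $\lambda^{-1/2}\omega$ is a frequency at the wave vector $\lambda^{-1/2}\mathbf e$. This proves the lower bound in (ii). ∎

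## References

1. S. M. Carroll, G. B. Field, R. Jackiw, Phys. Rev. D **41**, 1231 (1990).
2. Y. Itin, *Wave propagation in axion electrodynamics*, arXiv:0706.2991.
3. F. W. Hehl, Yu. N. Obukhov, *Foundations of Classical Electrodynamics* (Birkhäuser, 2003).
4. C. Adam, F. R. Klinkhamer, Nucl. Phys. B **607**, 247 (2001).
5. D. Colladay, P. McDonald, J. P. Noordmans, R. Potting, *Covariant quantization of CPT-violating photons*, arXiv:1610.00169.
6. Z. Qiu, G. Cao, X.-G. Huang, *On electrodynamics of chiral matter*, arXiv:1612.06364.
7. P. D. S. Silva, L. Lisboa-Santos, M. M. Ferreira Jr., M. Schreck, *Effects of CPT-odd terms of dimensions three and five on electromagnetic propagation in continuous matter*, arXiv:2109.04659.
8. D. Colladay, V. A. Kostelecký, *Lorentz-violating extension of the Standard Model*, arXiv:hep-ph/9809521.
9. M. Schreck, R. A. da Silva Magalhães, *Crystallography, Lorentz violation, and the Standard-Model Extension*, arXiv:2604.17646.
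10. V. Perlick, *On the hyperbolicity of Maxwell's equations with a local constitutive law*, arXiv:1011.2536.
11. V. A. Kostelecký, M. Mewes, *Electrodynamics with Lorentz-violating operators of arbitrary dimension*, arXiv:0905.0031, Sec. II C.
12. D. Rätzel, S. Rivera, F. P. Schuller, *Geometry of physical dispersion relations*, arXiv:1010.1369.
13. C. J. Fewster, C. Pfeifer, D. Siemssen, *Quantum energy inequalities in pre-metric electrodynamics*, arXiv:1709.01760.
14. M. Sion, Pacific J. Math. **8**, 171 (1958).
15. A. Barvinok, Discrete Comput. Geom. **13**, 189 (1995).
16. G. Pataki, Math. Oper. Res. **23**, 339 (1998).
17. S. Boyd, L. Vandenberghe, *Convex Optimization* (Cambridge University Press, 2004).
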